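\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inter}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\begin{document}

\title{Harmonic maps of punctured surfaces onto ideal polygons via a radial barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of A.~C.~Huang's theorem that a once-punctured Riemann surface of genus $g$ maps harmonically onto the interior of a regular ideal $k$-gon, $k$ even, with a Hopf differential having a pole of order $k+2$ and $4g+k-2$ zeros. We rescale the known harmonic diffeomorphism from $\C$ to the polygon until it is almost constant where the handles are attached. An explicit radial barrier and the maximum principle then replace the energy comparisons of the earlier proofs. No symmetry is used, so the proof covers every conformal structure and every ideal polygon.
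\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main results}

The complex plane maps harmonically onto the interior of any ideal polygon in the hyperbolic plane $\HH$. How much is such a map disturbed when handles are added to its domain? Huang \cite{Hua16} took up this problem in search of local models for harmonic maps that crush handles, and proved the following theorem for regular polygons with an even number of sides. The purpose of this paper is to give a simpler proof.

\begin{theorem}[Existence]\label{thm:existence}
Let $X$ be a compact Riemann surface of genus $g\geq 0$, let $p\in X$, and put $\Sigma=X\setminus\{p\}$. Let $\PP\subset\HH$ be an ideal polygon with $k\geq3$ sides. Then there is a harmonic map $h:\Sigma\to\HH$ with $h(\Sigma)=\inter\PP$, and hence $\overline{h(\Sigma)}=\overline{\PP}$. Its Hopf differential has a pole of order $k+2$ at $p$, and has $4g+k-2$ zeros counted with multiplicity.
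\end{theorem}

This contains \cite[Theorem 1.1]{Hua16}. As in that paper, the starting point is the classical case $\Sigma=\C$, whose solutions are called \emph{Scherk maps}. Beyond these, the only theorems on harmonic maps that we quote are the solvability of the Dirichlet problem and the compactness of bounded families.

The companion uniqueness statement takes only a few more lines, so we include it. The spaces $L^q(\Sigma)$ refer to a conformal metric with a Euclidean end, fixed in \S\ref{sec:definitions}.

\begin{theorem}[Uniqueness]\label{thm:uniqueness}
Let $h,h':\Sigma\to\HH$ be harmonic, and suppose that $\cosh\dist(h,h')-1$ lies in $L^q(\Sigma)$ for some $q\in[1,\infty]$. If $q=\infty$, suppose also that $h$ has rank two at some point, as the maps of Theorem \ref{thm:existence} do. Then $h=h'$.
\end{theorem}

The rank condition does not appear in \cite[Theorem 1.2]{Hua16}, but two distinct constant maps show that some condition is needed when $q=\infty$.

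\subsection{Background}

\subsubsection{Earlier constructions}
Scherk maps come from the work of Wan and Au \cite{WA94} and of Han, Tam, Treibergs and Wan \cite{HTTW95}. Huang uses them as boundary values for Dirichlet problems on an exhaustion of $\Sigma$, and we keep this scheme. The difficulty is to bound the solutions on compact sets, since their total energies diverge.

In \cite{Hua16} this is done by comparing energies with \emph{parachute maps}, which solve a partially free boundary problem on annuli. Controlling those maps takes a doubling construction, a Laurent series analysis of their Hopf differentials, a blow-up argument and an iso-energy inequality. A reflection symmetry of the surface and the polygon then keeps the image of one point bounded.

The closest later work is that of Li, Liu and Xu \cite{LLX26}. They allow several punctures and non-regular polygons, and they avoid having to bound the Hopf differentials of the parachute maps. Their proof retains the parachute maps, the iso-energy inequality and the Courant--Lebesgue lemma, and it requires an antiholomorphic involution of $X$. In related settings, Gupta \cite{Gup21} adapted Huang's doubling argument to crowned hyperbolic targets, and Gupta and Sau \cite{GS25} used the heat flow to construct equivariant harmonic maps to $\mathbb{H}^3$ asymptotic to a given framing.

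\subsubsection{Remark on approach}
We bound distances directly. Let $v$ be an approximately harmonic map with tension field $\tau^v$. A familiar way to find a harmonic map near $v$ is to exhibit a bounded function $\psi$ with $\Delta\psi\geq|\tau^v|$; see To\v{s}i\'c \cite{Tos22}, who traces the method to Donnelly. On $\Sigma$ this fails, because bounded subharmonic functions are constant. The Laplacian of a nonconstant bounded barrier must be negative somewhere.

We arrange for it to be negative only where the curvature of $\HH$ can compensate. Let $w$ be a Scherk map, and let $z$ be a coordinate with $z(p)=\infty$. Take $v=w(\eps z)$ near $p$, and cut it off to a constant over the handles. The cut-off creates tension of total size $O(\eps)$. On the annulus $|z|\approx1/\eps$, negative curvature adds a positive term to the Laplacian of the distance to $v$, and the total size of this term does not depend on $\eps$. For small $\eps$ the second quantity exceeds the first, and a radial function $\psi$ balances them. This function vanishes on the handles, so they play no part in the estimate.

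\subsubsection{Remark on technique}
The formula for the Laplacian of the distance between two maps goes back to Schoen and Yau \cite{SY79}. Using its curvature term to absorb an error is familiar from the theory of harmonic extensions to hyperbolic space; see Hardt and Wolf \cite{HW97} and Markovic \cite{Mar15}. A Hessian inequality is already used in \cite{LLX26} to find the order of the pole, and we claim no novelty for that idea in \S\ref{sec:hopf}. The uniqueness proof is essentially Huang's, and a version with a non-degeneracy hypothesis appears in \cite{LLX26}. The simplification offered here is the rescaling together with the radial barrier. We also give a direct proof that every interior point of $\PP$ is attained.

\subsection{Organization of paper}
Section \ref{sec:prelim} states the quoted theorems and proves two standard lemmas. Section \ref{sec:construction} deduces Theorem \ref{thm:existence} from the Distance Estimate (Lemma \ref{lem:estimate}), and Section \ref{sec:uniqueness} proves Theorem \ref{thm:uniqueness}. The Distance Estimate is proved in Section \ref{sec:barrier}, which can be read directly after \S\ref{sec:setup}.

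\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Definitions}\label{sec:definitions}
Fix a holomorphic coordinate $z$ that identifies a punctured neighborhood of $p$ with $\{|z|>1/2\}$, with $z\to\infty$ at $p$. For $s\geq1$ put
\[
\Sigma_s:=\Sigma\setminus\{|z|>s\},\qquad \gamma_s:=\partial\Sigma_s=\{|z|=s\}.
\]
Give $\Sigma$ a conformal metric equal to $|dz|^2$ on $\{|z|\geq1\}$.

The plane $\HH$ has curvature $-1$. The polygon $\PP$ is the closed convex hull in $\HH$ of cyclically ordered ideal points $\xi_1,\dots,\xi_k$. Its side $\ell_j$ joins $\xi_j$ to $\xi_{j+1}$, with indices taken modulo $k$.

For a smooth map $u$ from a surface to $\HH$, let $\Lambda^u\geq\lambda^u\geq0$ be the singular values of the differential $Du$. Thus $|Du|^2=(\Lambda^u)^2+(\lambda^u)^2$, and the absolute value of the Jacobian is $J^u=\Lambda^u\lambda^u$. The \emph{tension field} is $\tau^u=\tr\nabla Du$, and $u$ is \emph{harmonic} if $\tau^u=0$. This condition depends only on the conformal structure of the domain. For a map $u$ into any Riemannian manifold, and a smooth function $f$ on that manifold,
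\begin{equation}\label{eq:chain}
\Delta(f\circ u)=\tr\Hess f(Du,Du)+Df(\tau^u).
\end{equation}

The \emph{Hopf differential} is $\Phi^u=\phi^u\,dz^2$, where $\phi^u=\langle u_z,u_z\rangle$ and the inner product is extended complex bilinearly. It is holomorphic when $u$ is harmonic. In the metric $|dz|^2$ we have $4|\phi^u|=(\Lambda^u)^2-(\lambda^u)^2$, and so
\begin{equation}\label{eq:density}
|Du|^2\leq4|\phi^u|+2J^u.
\end{equation}

\subsection{Previous results on harmonic maps}
The following three classical results are also inputs to \cite{Hua16} and \cite{LLX26}.

\begin{theorem}[Scherk maps, \cite{WA94,HTTW95}]\label{thm:scherk}
For every ideal polygon $\PP$ with $k\geq3$ sides, there is a harmonic diffeomorphism $w:\C\to\inter\PP$ such that $\phi^w$ is a polynomial of degree $k-2$.
\end{theorem}

For a regular polygon one may take $\phi^w=z^{k-2}$. We need no asymptotic estimates for $w$.

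\begin{theorem}[Dirichlet problem, \cite{Ham75,HKW77}]\label{thm:dirichlet}
Let $S$ be a compact Riemannian surface with smooth nonempty boundary. Every smooth map $\partial S\to\HH$ extends to a continuous map $S\to\HH$ that is smooth and harmonic in the interior.
\end{theorem}

\begin{theorem}[Compactness]\label{thm:compactness}
Consider a sequence of harmonic maps to $\HH$ whose domains increase and exhaust a Riemann surface. If the sequence is uniformly bounded on each compact set, then a subsequence converges smoothly on compact sets to a harmonic map.
\end{theorem}

The last statement is the usual consequence of Cheng's interior gradient estimate \cite{Che80} and elliptic regularity.

\subsection{Two standard lemmas}

\begin{lemma}[Distance between two maps]\label{lem:distance}
Let $u,v$ be smooth maps from a Riemannian surface to $\HH$, with $u$ harmonic, and put $d=\dist(u,v)$.
\begin{enumerate}
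\item[(a)] Wherever $d>0$, we have $\Delta d\geq\tanh(d/2)\,(\lambda^v)^2-|\tau^v|$.
\item[(b)] If $v$ is also harmonic, then $\Delta\cosh d\geq|Du-\Pi Dv|^2$, where $\Pi$ is parallel transport along the geodesic from $v$ to $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a point where $d>0$, take a parallel orthonormal frame $e_1,e_2$ along the geodesic from $v$ to $u$, with $e_1$ its unit tangent. Write $Du=a_1e_1+a_2e_2$ and $Dv=b_1e_1+b_2e_2$, where the $a_i$ and $b_i$ are covectors on the domain. Then $|\nabla d|=|a_1-b_1|$.

A normal Jacobi field $Ye_2$ satisfies $Y''=Y$. If its end values are $a$ and $b$, the corresponding second variation of length is
\[
\big[YY'\big]_0^d=\frac{(a^2+b^2)\cosh d-2ab}{\sinh d}=(a^2+b^2)\tanh\frac d2+\frac{(a-b)^2}{\sinh d}.
\]
This is the Hessian of $\dist$ on $\HH\times\HH$. Applying \eqref{eq:chain} to the map $(u,v)$ gives
\[
\Delta d=\big(|a_2|^2+|b_2|^2\big)\tanh\frac d2+\frac{|a_2-b_2|^2}{\sinh d}-\langle\tau^v,e_1\rangle .
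\]
Since $|b_2|=|(Dv)^*e_2|\geq\lambda^v$, part (a) follows. If $\tau^v=0$, then
\[
\Delta\cosh d=\cosh d\,|\nabla d|^2+\sinh d\,\Delta d\geq|a_1-b_1|^2+|a_2-b_2|^2,
\]
which is (b) where $d>0$. The function $\cosh\dist$ is smooth on all of $\HH\times\HH$, and its Hessian on the diagonal is $(V,W)\mapsto|V-W|^2$. So (b) also holds where $d=0$.
\end{proof}

\begin{lemma}[Subharmonic functions near a puncture]\label{lem:subharmonic}
Let $F\geq0$ be a bounded $C^2$ subharmonic function on $\{|z|\geq R\}$, where $R>0$.
\begin{enumerate}
\item[(a)] The function $\Delta F$ is integrable.
\item[(b)] If $F$ has a zero on every large circle $\gamma_r$, then $F(z)\to0$ as $z\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I(t)=\int_0^{2\pi}F(e^{t+i\theta})\,d\theta$. The integral of $\Delta F$ over $\{R\leq|z|\leq e^t\}$ equals $I'(t)-I'(\log R)$. Thus $I$ is convex. It is also bounded, so $I'\leq0$, which proves (a).

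Since $\Delta F^2\geq2|\nabla F|^2$, part (a) applied to $F^2$ shows that $|\nabla F|^2$ is integrable. If $F$ has a zero on $\gamma_r$, then $\max_{\gamma_r}F^2\leq2\pi\int_0^{2\pi}F_\theta^2\,d\theta$. Under the hypothesis of (b) we therefore have
\[
\int^\infty\max_{\gamma_r}F^2\,\frac{dr}{r}\leq2\pi\int|\nabla F|^2<\infty .
\]
So $\max_{\gamma_r}F\to0$ along a sequence of radii tending to infinity. The maximum principle on the annuli between these circles gives (b).
\end{proof}

\section{Construction: Proof of Theorem \ref{thm:existence}}\label{sec:construction}

The proof has four stages.
\begin{itemize}
\item[\S\ref{sec:setup}:] Define a model map $v$, and harmonic maps $h_s$ with the same values on $\gamma_s$.
\item[\S\ref{sec:limit}:] Use the Distance Estimate to obtain a limit $h$ at bounded distance from $v$.
\item[\S\ref{sec:image}:] Show that $h(\Sigma)=\inter\PP$.
\item[\S\ref{sec:hopf}:] Show that $\Phi^h$ and $\Phi^v$ have the same leading term at $p$.
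\end{itemize}

\subsection{Set-up for construction}\label{sec:setup}
Let $w:\C\to\inter\PP$ be a Scherk map, and put $\OO=w(0)$. Fix a smooth function $\chi:\Sigma\to[0,1]$ equal to $0$ on $\Sigma_2$ and to $1$ on $\{|z|\geq3\}$. Then $Z:=\chi z$, extended by zero, is a smooth map $\Sigma\to\C$. For $0<\eps<1/4$ define the \emph{model map}
\[
v:=w\circ(\eps Z):\Sigma\longrightarrow\inter\PP .
\]
It equals $\OO$ on $\Sigma_2$, and it equals the harmonic map $w(\eps z)$ on $\{|z|\geq3\}$.

For each $s\geq4$, Theorem \ref{thm:dirichlet} gives a harmonic map $h_s:\Sigma_s\to\HH$ with $h_s=v$ on $\gamma_s$.

\begin{lemma}[The Distance Estimate]\label{lem:estimate}
If $\eps$ is small enough, then $\dist(h_s,v)\leq2$ on $\Sigma_s$ for every $s\geq4$.
\end{lemma}

The proof is given in \S\ref{sec:barrier}.

\subsection{Sub-convergence}\label{sec:limit}
Fix $\eps$ as in Lemma \ref{lem:estimate}. The maps $h_s$ are then uniformly bounded on compact sets. By Theorem \ref{thm:compactness}, they converge along some sequence $s\to\infty$ to a harmonic map $h:\Sigma\to\HH$, and
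\begin{equation}\label{eq:close}
\dist(h,v)\leq2\quad\text{on }\Sigma .
\end{equation}

\subsection{The image of the limit $h$}\label{sec:image}
Let $f_j$ be the hyperbolic sine of the signed distance to $\ell_j$, with signs chosen so that $\inter\PP=\bigcap_j\{f_j>0\}$. In the hyperboloid model $f_j$ is the restriction of a linear function, so $\Hess f_j=f_j\langle\cdot,\cdot\rangle$. By \eqref{eq:chain}, every harmonic map $u$ satisfies
\begin{equation}\label{eq:side}
\Delta(f_j\circ u)=|Du|^2\,(f_j\circ u).
\end{equation}
For $t\geq0$ the set $\{f_j\leq t\}$ is convex, since it is a closed metric neighborhood of a half-plane.

\begin{proposition}\label{prop:into}
We have $h(\Sigma)\subset\inter\PP$.
\end{proposition}

\begin{proof}
The function $f_j\circ h_s$ is positive on $\gamma_s$, and by \eqref{eq:side} it is superharmonic wherever it is negative. Hence it is nowhere negative, and in the limit $f_j\circ h\geq0$. By the strong maximum principle for \eqref{eq:side}, either $f_j\circ h>0$ everywhere or $h(\Sigma)\subset\ell_j$. Since $k\geq3$, the map $v$ takes values arbitrarily far from $\ell_j$, so \eqref{eq:close} excludes the second case.
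\end{proof}

For the reverse inclusion we use the thinness of the cusps of $\PP$.

\begin{proposition}\label{prop:onto}
Every $y\in\inter\PP$ lies in $h(\Sigma)$.
\end{proposition}

\begin{proof}
Choose $\delta>0$ with $2\delta<f_j(y)$ for all $j$. The geodesic rays $[\OO,\xi_j)$ cut $\PP$ into closed triangles $T_j$, where $T_j$ has $\ell_j$ as a side. By convexity $0\leq f_j\leq f_j(\OO)$ on $T_j$. Let $u$ denote either $h$ or $v$. We claim that, for all large $|z|$,
\begin{equation}\label{eq:claim}
v(z)\in T_j\quad\Longrightarrow\quad f_j(u(z))\leq2\delta .
\end{equation}

Let $\Gamma_j\subset\C$ be the preimage of $[\OO,\xi_j)$ under the diffeomorphism $z\mapsto w(\eps z)$. It is a curve from $0$ to $\infty$, and $v(z)\to\xi_j$ as $z\to\infty$ along it. Use the upper half-plane model with $\xi_j=\infty$. Then $\PP$ lies in the vertical strip between $\ell_{j-1}$ and $\ell_j$, say of Euclidean width $L$. At a point of the strip of height $t$, both $f_{j-1}$ and $f_j$ are at most $L/t$. Now $u(z)$ lies in the strip, and by \eqref{eq:close} its height is at least $e^{-2}$ times that of $v(z)$. Hence there is $R\geq4$ such that, for every $j$,
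\[
f_{j-1}\circ u<\delta\quad\text{and}\quad f_j\circ u<\delta\qquad\text{on }\Gamma_j\cap\{|z|\geq R\}.
\]
For $|z|\geq R$ define
\[
F(z):=\max\{f_j(u(z))-\delta,\,0\}^3\qquad\text{when }v(z)\in T_j .
\]
Near $\Gamma_j$ both of the competing formulas give zero. So $F$ is well defined and $C^2$, and it has a zero on every large circle. It is subharmonic by \eqref{eq:side}. It is bounded, because $u$ is within distance $2$ of $v$ and $T_j$ is within bounded distance of $\ell_j$. Lemma \ref{lem:subharmonic}(b) gives $F\to0$, which proves \eqref{eq:claim}.

Let $r$ be large and $z\in\gamma_r$. By \eqref{eq:claim}, the points $h(z)$ and $v(z)$ lie in a common convex set $\{f_j\leq2\delta\}$, and this set omits $y$. So the geodesic homotopy from $h|_{\gamma_r}$ to $v|_{\gamma_r}$ avoids $y$. For $r>|w^{-1}(y)|/\eps$ the loop $v|_{\gamma_r}$ is a Jordan curve surrounding $y$. Hence $h|_{\gamma_r}$ has winding number $\pm1$ about $y$. If $h$ omitted $y$, the angle form about $y$ would pull back to a closed form on $\Sigma_r$, and Stokes' theorem would make this winding number zero.
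\end{proof}

\subsection{The Hopf differential of $h$}\label{sec:hopf}

\begin{proposition}\label{prop:hopf}
The differential $\Phi^h$ has a pole of order $k+2$ at $p$, and has $4g+k-2$ zeros.
\end{proposition}

\begin{proof}
We work on $\{|z|\geq4\}$, where $h$ and $v$ are both harmonic. By \eqref{eq:close} and Lemma \ref{lem:distance}(b), the function $\cosh\dist(h,v)$ is bounded and subharmonic there. Its Laplacian is integrable by Lemma \ref{lem:subharmonic}(a), so
\[
\eta:=|Dh-\Pi Dv|\in L^2(\{|z|\geq4\}).
\]
As $\Pi$ is an isometry,
\[
|\phi^h-\phi^v|=\big|\langle h_z-\Pi v_z,\,h_z+\Pi v_z\rangle\big|\leq\eta\,(\eta+2|Dv|).
\]
The function $\phi^v(z)=\eps^2\phi^w(\eps z)$ is a polynomial of degree $k-2$. Since $w$ is injective, the integral of $J^v$ is at most the area of $\PP$, which is finite. So \eqref{eq:density} gives $\int_{4\leq|z|\leq r}|Dv|^2=O(r^k)$.

Apply the mean value property to the holomorphic function $\phi^h-\phi^v$ on the disk of radius $|z|/2$ about $z$. The Cauchy--Schwarz inequality yields
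\[
|\phi^h(z)-\phi^v(z)|=O\big(|z|^{-2}(1+|z|^{k/2})\big)=o\big(|z|^{k-2}\big).
\]
Hence $\phi^h(z)/z^{k-2}$ has a finite nonzero limit at infinity. In the coordinate $\zeta=1/z$ we have $z^{k-2}dz^2=\zeta^{-k-2}d\zeta^2$, so the pole has order exactly $k+2$. The divisor of a nonzero meromorphic quadratic differential on $X$ has degree $4g-4$. There are therefore $(4g-4)+(k+2)$ zeros.
\end{proof}

Propositions \ref{prop:into}, \ref{prop:onto} and \ref{prop:hopf} together give Theorem \ref{thm:existence}.

\section{Uniqueness: Proof of Theorem \ref{thm:uniqueness}}\label{sec:uniqueness}

\begin{proof}
Put $d=\dist(h,h')$ and $Q=\cosh d-1$. Then $Q\geq0$, and $Q$ is subharmonic by Lemma \ref{lem:distance}(b).

If $q<\infty$, the sub-mean value inequality on unit disks in the $z$-plane shows that $Q\to0$ at $p$. The maximum principle then gives $Q=0$.

If $q=\infty$, then $Q$ extends to a subharmonic function on the compact surface $X$, so $d$ is constant. If this constant were positive, Lemma \ref{lem:distance}(a) with $(u,v)=(h',h)$ would give $\lambda^h\equiv0$, contrary to the rank hypothesis. The maps of Theorem \ref{thm:existence} satisfy that hypothesis by Sard's theorem, since their images are open.
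\end{proof}

\section{The barrier and The Distance Estimate}\label{sec:barrier}

We return to the maps $v$ and $h_s$ of \S\ref{sec:setup}. We bound the tension of $v$ from above and its smaller singular value from below, and then write down the barrier.

\begin{proof}[Proof of Lemma \ref{lem:estimate}]
Fix a smooth function $\beta:[0,\infty)\to[0,1]$ with $\beta=0$ on $[0,1]$, $\beta'>0$ on $(1,4)$ and $\beta=1$ on $[4,\infty)$. Put
\[
m(z):=\frac{\beta'(|z|)}{|z|}.
\]
This is a nonnegative bump function, supported in $\{1\leq|z|\leq4\}$ and positive on $\{2\leq|z|\leq3\}$. We regard $m(z)$ and $m(\eps z)$ as functions on $\Sigma$ that vanish on $\Sigma_1$. The positive constants $A$ and $c$ below depend on neither $\eps$ nor $s$.

\smallskip
\emph{The tension.} The field $\tau^v$ vanishes outside $\{2\leq|z|\leq3\}$. On this annulus
\[
\tau^v=\eps\,Dw(\Delta Z)+\eps^2\tr\nabla Dw(DZ,DZ),
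\]
where the derivatives of $w$ are evaluated at $\eps Z$, a point of the unit disk. This is $O(\eps)$, so there is $A$ with
\begin{equation}\label{eq:tension}
|\tau^v|\leq A\eps\,m(z)\quad\text{on }\Sigma .
\end{equation}

\smallskip
\emph{The smaller singular value.} Since $w$ is a diffeomorphism and $m$ has compact support, there is $c$ with $(\lambda^w)^2\geq c\,m$ on $\C$. Wherever $m(\eps z)\neq0$ we have $|z|>4$, and so $\lambda^v(z)=\eps\lambda^w(\eps z)$. Hence
\begin{equation}\label{eq:rank}
(\lambda^v)^2\geq c\,\eps^2m(\eps z)\quad\text{on }\Sigma .
\end{equation}

\smallskip
\emph{The barrier.} Define a smooth function $\psi$ on $\Sigma$ by $\psi=0$ on $\Sigma_1$ and
\[
\psi(z):=A\eps\int_1^{|z|}\frac{\beta(t)-\beta(\eps t)}{t}\,dt\qquad\text{for }|z|\geq1 .
\]
The numerator lies in $[0,1]$ and vanishes for $t\geq4/\eps$, so $0\leq\psi\leq A\eps\log(4/\eps)$. The formula $\Delta\psi=r^{-1}(r\psi_r)_r$ for radial functions gives
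\begin{equation}\label{eq:barrier}
\Delta\psi=A\eps\,\big(m(z)-\eps^2m(\eps z)\big).
\end{equation}
Take $\eps$ so small that
\[
A\eps\leq c\tanh\tfrac12\qquad\text{and}\qquad A\eps\log(4/\eps)\leq1 .
\]

Put $d=\dist(h_s,v)$ and $U=\{d>1\}$. Since $d=0$ on $\gamma_s$, the open set $U$ has compact closure in the interior of $\Sigma_s$, and $d=1$ on $\partial U$. On $U$, Lemma \ref{lem:distance}(a) combines with \eqref{eq:tension}, \eqref{eq:rank} and \eqref{eq:barrier} to give
\[
\Delta(d+\psi)\geq\big(c\tanh\tfrac12-A\eps\big)\,\eps^2m(\eps z)\geq0 .
\]
By the maximum principle, $d\leq d+\psi\leq1+\sup\psi\leq2$ on $U$. Outside $U$ we have $d\leq1$.
\end{proof}

\section{Concluding remarks}

The constants $A$ and $c$ depend only on $w$ and on the two cut-off functions in the $z$-plane. So, for a given polygon, one value of $\eps$ serves for all genera and all conformal structures.

The map $h$ stays at bounded distance from the Scherk map read in the coordinate $\eps z$. Theorem \ref{thm:existence} does not refer to a coordinate, so this rescaling costs nothing there. However, our argument does not produce a map asymptotic to $w(z)$ for a coordinate $z$ specified in advance. The barrier can absorb only a limited amount of tension, because $\int_\C(\lambda^w)^2$ is at most the area of $\PP$. The loss occurs in the inequality $|b_2|\geq\lambda^v$ of Lemma \ref{lem:distance}, which ignores the direction from $v$ to $h_s$.

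\begin{question}
Can a barrier that takes this direction into account give an equally short bound on $\dist(h_s,v)$ without rescaling?
\end{question}

\begin{thebibliography}{HTTW95}

\bibitem[Che80]{Che80}
S.-Y. Cheng, \emph{Liouville theorem for harmonic maps}, Geometry of the Laplace operator, Proc. Sympos. Pure Math. \textbf{36}, Amer. Math. Soc., 1980, 147--151.

\bibitem[Gup21]{Gup21}
S. Gupta, \emph{Harmonic maps and wild Teichm\"uller spaces}, J. Topol. Anal. \textbf{13} (2021), 349--393.

\bibitem[GS25]{GS25}
S. Gupta and G. Sau, \emph{Harmonic maps and framed $\mathrm{PSL}_2(\C)$-representations}, arXiv:2508.10335 (2025).

\bibitem[Ham75]{Ham75}
R. S. Hamilton, \emph{Harmonic maps of manifolds with boundary}, Lecture Notes in Math. \textbf{471}, Springer, 1975.

\bibitem[HTTW95]{HTTW95}
Z.-C. Han, L.-F. Tam, A. Treibergs and T. Wan, \emph{Harmonic maps from the complex plane into surfaces with nonpositive curvature}, Comm. Anal. Geom. \textbf{3} (1995), 85--114.

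\bibitem[HW97]{HW97}
R. Hardt and M. Wolf, \emph{Harmonic extensions of quasiconformal maps to hyperbolic space}, Indiana Univ. Math. J. \textbf{46} (1997), 155--163.

\bibitem[HKW77]{HKW77}
S. Hildebrandt, H. Kaul and K.-O. Widman, \emph{An existence theorem for harmonic mappings of Riemannian manifolds}, Acta Math. \textbf{138} (1977), 1--16.

\bibitem[Hua16]{Hua16}
A. C. Huang, \emph{Harmonic maps of punctured surfaces to the hyperbolic plane}, arXiv:1605.07715 (2016).

\bibitem[LLX26]{LLX26}
Q. Li, J. Liu and Y. Xu, \emph{Harmonic maps from punctured Riemann surfaces to the hyperbolic plane with prescribed Scherk asymptotics}, arXiv:2609.18297 (2026).

\bibitem[Mar15]{Mar15}
V. Markovic, \emph{Harmonic maps between 3-dimensional hyperbolic spaces}, Invent. Math. \textbf{199} (2015), 921--951.

\bibitem[SY79]{SY79}
R. Schoen and S.-T. Yau, \emph{Compact group actions and the topology of manifolds with nonpositive curvature}, Topology \textbf{18} (1979), 361--380.

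\bibitem[To\v{s}22]{Tos22}
O. To\v{s}i\'c, \emph{Harmonic projections in negative curvature}, arXiv:2203.02578 (2022).

\bibitem[WA94]{WA94}
T. Y.-H. Wan and T. K.-K. Au, \emph{Parabolic constant mean curvature spacelike surfaces}, Proc. Amer. Math. Soc. \textbf{120} (1994), 559--564.

\end{thebibliography}

\end{document}
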